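\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Jac}{Jac}

\title[Bounded Degree and Exponential Shrinking]{Bounded Degree and Exponential Shrinking in Endomorphisms of $\PP^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

For a rational map of the Riemann sphere, a bound on the folding of the iterates forces expansion. Carleson, Jones and Yoccoz \cite{CJY}, building on Ma\~n\'e \cite{Ma}, studied the polynomials for which the iterated preimages of small disks centered in the Julia set have bounded degree. They showed that these preimages shrink exponentially. Przytycki and Rohde \cite{PR} found that it is enough to bound the degree at a positive proportion of times. This weaker property, the topological Collet--Eckmann condition, is in fact equivalent to exponential shrinking; see Przytycki, Rivera-Letelier and Smirnov \cite{PRS}. Here we address the problem of finding such a characterization in higher dimension.

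Let $f$ be a holomorphic endomorphism of $\PP^k$ of algebraic degree $d\ge2$. We write $J$ for the support of its equilibrium measure and $\Omega$ for its non-wandering set. Thus $f^{-1}(J)=J$ and $J\subset\Omega$; we refer to \cite{DS} for background. A {\it pullback} of length $n$ of a ball $B$ is a connected component $W$ of $f^{-n}(B)$. Its {\it degree} $\deg W$ is the degree of the proper map $f^n:W\to B$. We let $W_n(x,r)$ denote the pullback of length $n$ of $B(f^n(x),r)$ which contains $x$.

Let $X$ be a compact set with $f(X)\subset X$. We say that $f$ satisfies the {\it topological Collet--Eckmann condition} (TCE) on $X$ if there are constants $r>0$, $D$ and $P$ with the following property: for each $x\in X$ there are integers $0<n_1<n_2<\cdots$ such that
\begin{equation}\tag{TCE}\label{eq:tce}
n_i\le Pi\quad\text{and}\quad \deg W_{n_i}(x,r)\le D\qquad\text{for all }i\ge 1.
\end{equation}
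If we may take $n_i=i$, then $f$ is {\it semi-hyperbolic} on $X$. We say that $f$ has {\it exponential shrinking} on $X$ if there are $\rho>0$, $C>0$ and $0<\lambda<1$ such that
\begin{equation}\tag{ES}\label{eq:es}
\diam W_n(x,\rho)\le C\lambda^n\qquad\text{for all }x\in X,\ n\ge0.
\end{equation}
The first condition is topological, and the second one is metric.

The one-dimensional theory starts from the fact that pullbacks of bounded degree shrink along the Julia set. Otherwise they would contain a fixed disk centered in the Julia set, and Montel's Theorem would give a contradiction. When $k\ge2$ there is no distortion theorem, and a pullback may be long and thin. Ueda \cite{U} proved that inverse branches form normal families, but their limits may be nonconstant maps of rank less than $k$. Maegawa \cite{Mg1,Mg2} showed that the resulting Fatou disks are the only obstruction to expansion on a compact invariant set which avoids the closure of the postcritical set. Ji \cite{J} proved that for a postcritically finite map of $\PP^2$, every compact invariant set without critical points is expanding. For skew products, semi-hyperbolicity along the fibers was studied by Sumi \cite{S}. We know of no earlier result which derives shrinking from a degree bound for general endomorphisms of $\PP^k$.

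To rule out thin limits, we must be able to move along them. They give rise to connected subsets of $\Omega$, so we call $X$ {\it full} if it contains every connected component of $\Omega$ which it meets. For instance, every chain recurrence class is full.

\begin{mainthm}\label{thm:1}
Let $X\subset\PP^k$ be a full compact set with $f(X)\subset X$. If $f$ satisfies TCE on $X$, and in particular if $f$ is semi-hyperbolic on $X$, then $f$ has exponential shrinking on $X$.
\end{mainthm}

Let $\widehat J$ be the union of the components of $\Omega$ which meet $J$. This is the smallest full set containing $J$, and it is compact and forward invariant. It equals $J$ when $J$ is open in $\Omega$, a property which Forn\ae ss and Sibony asked about in \cite{FS}. We obtain the following characterization.

\begin{mainthm}\label{thm:2}
For an endomorphism $f$ of $\PP^k$ of degree $d\ge2$, the following are equivalent:
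\begin{itemize}
\item[$(i)$] $f$ has exponential shrinking on $J$.
\item[$(ii)$] $f$ satisfies TCE on $J$, and $J$ is open in $\Omega$.
\item[$(iii)$] $f$ satisfies TCE on $\widehat J$.
\end{itemize}
\end{mainthm}

We assume nothing about the structure of the postcritical set or about invariant fibrations, and $J$ may contain recurrent critical points. As consequences, we show that exponential shrinking is invariant under topological conjugacy near $J$, and that the topological condition $(iii)$ gives a positive lower bound for the Lyapunov exponents of all invariant measures on $J$. We do not prove the converse of this last statement, which holds for $k=1$ by \cite{PRS}. Ji \cite[\S1]{J}, referring to \cite{Mg1}, recorded the question of whether a compact invariant subset of $J$ which avoids the closure of the postcritical set must be expanding. We show that the answer is positive if the set is full, or if $f$ is as in Theorem \ref{thm:2}. We make no claim in the remaining cases.

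The proof of Theorem \ref{thm:1} uses the Green function twice. First it normalizes the pullbacks of bounded degree, so that they form a normal family. Then it provides a continuous function $\varphi$ on $\PP^k$ which satisfies a strict maximum principle along thin limits. If pullbacks failed to shrink, we could move an invariant measure along such limits and raise the integral of $\varphi$ by a definite amount, and we could repeat this forever.

Sections \ref{sec:normal}--\ref{sec:green} contain estimates for pullbacks of bounded degree, which are valid for every $f$. Theorem \ref{thm:1} is proved in \S\ref{sec:full} and Theorem \ref{thm:2} in \S\ref{sec:char}. The consequences are given in \S\ref{sec:cons}.

\section{Normal families of pullbacks}\label{sec:normal}

We use the Fubini--Study distance, normalized by
$$\cos\dist([Y],[Z])=\frac{|\langle Y,Z\rangle|}{\|Y\|\,\|Z\|}.$$
Conditions \eqref{eq:tce} and \eqref{eq:es} persist when the radius is decreased, so we only consider balls of radius $r\le\pi/4$. Given $x\in\PP^k$, choose a unitary map $U$ which takes $[1:0:\cdots:0]$ to $x$. In the affine chart $w\mapsto[U(1,w)]$ the ball $B(x,r)$ is the Euclidean ball of radius $\tan r$, and the Euclidean distance dominates $\dist$. We parametrize $B(x,r)$ by the unit ball $\BB\subset\CC^k$, using
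\begin{equation}\label{eq:section}
\zeta\mapsto[s(\zeta)],\qquad s(\zeta):=U(1,\zeta\tan r).
\end{equation}
Note that $1\le\|s\|\le\sqrt2$.

Since $f$ is finite and open, it maps $W_n(x,r)$ properly onto $W_{n-1}(f(x),r)$, and $\deg W_n(x,r)$ is the product of the degrees of the $n$ successive maps of this kind. The degree of a pullback does not increase if we take its forward image or decrease the radius. For fixed $n$, the diameter of $W_n(x,r)$ tends to zero with $r$, uniformly in $x$. Indeed, otherwise a Hausdorff limit would give a nontrivial continuum in a fiber of $f^n$.

Let $F$ be a homogeneous polynomial lift of $f$ to $\CC^{k+1}$, and let $G=\lim d^{-n}\log\|F^n\|$ be its Green function. It is continuous on $\CC^{k+1}\setminus\{0\}$ and satisfies
$$G\circ F=d\cdot G,\qquad G(cZ)=G(Z)+\log|c|.$$
Let $W$ be a pullback of $B(x,r)$ of length $n$ and degree $m$. For $\zeta\in\BB$ we let $S_W(\zeta)$ be the fiber of $f^n|_W$ over $[s(\zeta)]$, counted with multiplicity. This defines a continuous map from $\BB$ to the space $\Sym^m\PP^k$ of unordered $m$-tuples. Outside a proper analytic subset $E_W\subset\BB$, it is given locally by $m$ holomorphic branches. After extracting a root, we may lift these branches locally to holomorphic maps $Y_1,\dots,Y_m$ with values in $\CC^{k+1}\setminus\{0\}$ such that $F^n\circ Y_l=s$. Then
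\begin{equation}\label{eq:branch}
G\circ Y_l=d^{-n}\,G\circ s .
\end{equation}

The next proof is Ueda's argument for inverse branches \cite{U}, carried out in a symmetric power. Normal families of parametrizations normalized by a Green function also underlie the theory of quasi-expansion for H\'enon maps \cite{BS,BGS}.

\begin{proposition}\label{prop:normal}
For each $m$, the maps $S_W$ associated with all pullbacks of degree $m$ are equicontinuous on compact subsets of $\BB$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the cone of products $Y_1\cdots Y_m$ of nonzero vectors in the $m$-th symmetric power of the vector space $\CC^{k+1}$. By unique factorization, the projectivization of $\Sigma$ is homeomorphic to $\Sym^m\PP^k$, and
$$G_m(Y_1\cdots Y_m):=G(Y_1)+\cdots+G(Y_m)$$
is well defined on $\Sigma$. The difference $G_m-\log\|\cdot\|$ descends to a continuous function on $\Sym^m\PP^k$, so it is bounded.

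As a map into projective space, $S_W$ is continuous on $\BB$ and holomorphic off $E_W$. Hence it is holomorphic, and it has a holomorphic lift $\sigma:\BB\to\Sigma$. Near a point outside $E_W$ we have $\sigma=c\,Y_1\cdots Y_m$, where $c$ is holomorphic and nowhere zero. By \eqref{eq:branch},
$$G_m\circ\sigma-m\,d^{-n}G\circ s=\log|c|.$$
The left hand side is thus continuous on $\BB$ and pluriharmonic off $E_W$. It follows that it is the real part of a holomorphic function $h$ on $\BB$. Replacing $\sigma$ by $e^{-h}\sigma$, we obtain $G_m\circ\sigma=m\,d^{-n}G\circ s$. Now $\|\sigma\|$ is bounded above and below by positive constants which depend only on $F$ and $m$, and the Cauchy estimates complete the proof.
\end{proof}

\begin{lemma}\label{lem:small}
Given $D$, $r$ and $\epsilon>0$, there are $0<\delta<r/4$ and $L<\infty$ such that the following hold whenever $\deg W_n(z,r)\le D$.
\begin{itemize}
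\item[$(i)$] Let $A\subset W_n(z,r)$ be connected. If $f^n(A)$ meets $B(f^n(z),r/2)$ and has diameter at most $\delta$, then $\diam f^j(A)\le\epsilon$ for $0\le j\le n$.
\item[$(ii)$] $W_n(z,r/2)$ is a union of at most $L$ sets $A$ which satisfy $\diam f^j(A)\le\epsilon$ for $0\le j\le n$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $f^j(W_n(z,r))$ is a pullback of $B(f^n(z),r)$ of degree at most $D$. If $\delta$ is small, Proposition \ref{prop:normal} shows that $f^j(A)$ lies within distance $\epsilon/(2D)$ of a single fiber of this pullback. The fiber has at most $D$ points, and $f^j(A)$ is connected, so we have $(i)$. For $(ii)$, cover $B(f^n(z),r/2)$ by a bounded number of balls of radius $\delta/2$ centered in it. The preimage of each of them in $W_n(z,r)$ has at most $D$ components, and $(i)$ applies to these components.
\end{proof}

\begin{definition}
A continuum $Q\subset\PP^k$ is {\it equicontinuous} if for each $\epsilon>0$ it is a finite union of compact sets $A$ such that $\diam f^j(A)\le\epsilon$ for all $j\ge0$.
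\end{definition}

The sets $A$ which contain a given point of $Q$ cover a neighborhood of that point in $Q$. Thus the definition means that the maps $f^j|_Q$ form an equicontinuous family.

\begin{lemma}\label{lem:cont}
\begin{itemize}
\item[$(i)$] Suppose that $n_i\to\infty$ and $\deg W_{n_i}(z,r)\le D$. Then every Hausdorff limit of the sets $\overline{W_{n_i}(z,r/2)}$ is an equicontinuous continuum.
\item[$(ii)$] If $Q$ is an equicontinuous continuum and $g$ is a uniform limit of maps $f^j|_Q$, then $g(Q)$ is an equicontinuous continuum.
\item[$(iii)$] If $y$ belongs to an equicontinuous continuum which is not a point, then $\inf_n\diam W_n(y,\rho)>0$ for every $\rho>0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $(i)$ we take Hausdorff limits of the closures of the sets in Lemma \ref{lem:small}$(ii)$. For $(ii)$ we use the sets $g(A)$. For $(iii)$, recall that each point of a nontrivial continuum belongs to arbitrarily small nontrivial subcontinua. So there is a nontrivial continuum $A\ni y$ with $\diam f^n(A)<\rho$ for all $n$, and it is contained in every $W_n(y,\rho)$.
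\end{proof}

\section{Nested pullbacks}\label{sec:nested}

In one variable, the size of nested pullbacks is estimated by adding moduli of annuli \cite{CJY,PR}. We use the oscillation of holomorphic functions instead.

\begin{lemma}\label{lem:osc}
Suppose that $\deg W_n(z,\rho)\le D$ and $0<t<1$. If $h$ is a bounded holomorphic function on $W_n(z,\rho)$, then
$$\diam h(W_n(z,t\rho))\le 8D\,t^{1/D}\diam h(W_n(z,\rho)).$$
\end{lemma}

\begin{proof}
Write $W=W_n(z,\rho)$ and $m=\deg W$. We may assume that $h(z)=0$ and $\diam h(W)=1$, so $|h|\le1$. The monic polynomial
$$p_\zeta(w):=\prod_{y\in S_W(\zeta)}(w-h(y))$$
depends holomorphically on $\zeta\in\BB$, and $|p_\zeta(w)|\le2^m$ for $|w|\le1$. If $y\in W_n(z,t\rho)$, then $y\in S_W(\zeta)$ with $|\zeta|\le\tan(t\rho)/\tan\rho\le t$. By the Schwarz Lemma,
$$|p_0(h(y))|=|p_0(h(y))-p_\zeta(h(y))|\le2^{m+1}t.$$
Thus $h(y)$ is within distance $(2^{m+1}t)^{1/m}\le4t^{1/D}$ of one of the $m$ roots of $p_0$. The lemma follows because $h(W_n(z,t\rho))$ is connected.
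\end{proof}

\begin{proposition}\label{prop:nested}
Given $D$ and $\rho$, there is $t=t(D,\rho)\in(0,1)$ with the following property. Let $m_1<\cdots<m_p$ be such that $\deg W_{m_i}(z,\rho)\le D$ for all $i$, and
\begin{equation}\label{eq:nest}
f^{m_i}\big(W_{m_{i+1}}(z,\rho)\big)\subset B(f^{m_i}(z),t\rho)\qquad\text{for }1\le i<p.
\end{equation}
Then $\diam W_{m_p}(z,\rho)\le2^{3-p}$.
\end{proposition}

\begin{proof}
We choose $t$ such that $8Dt^{1/D}\le1/2$, and such that $\diam W_n(z,t\rho)<\pi/4$ whenever $\deg W_n(z,\rho)\le D$. This is possible by Lemma \ref{lem:small}$(i)$. Set $V_i=W_{m_i}(z,\rho)$. By \eqref{eq:nest},
$$V_{i+1}\subset W_{m_i}(z,t\rho)\subset V_i.$$
The case $p=1$ is trivial. If $p\ge2$, then $V_2$ lies in the unit ball of the affine chart centered at $z$. For each linear form $h$ of norm one in this chart, Lemma \ref{lem:osc} gives $\diam h(V_p)\le2^{2-p}\diam h(V_2)\le2^{3-p}$.
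\end{proof}

\begin{corollary}\label{cor:exp}
Suppose that $f$ satisfies TCE on $X$ with radius $r$, and that for some $\rho\le r$
\begin{equation}\label{eq:shrink}
\lim_{n\to\infty}\ \sup_{x\in X}\ \diam W_n(x,\rho)=0.
\end{equation}
Then \eqref{eq:es} holds with the same $\rho$.
\end{corollary}

\begin{proof}
Let $t=t(D,\rho)$, and choose $N$ such that $\diam W_n(x,\rho)<t\rho$ for $n\ge N$ and $x\in X$. Let $x\in X$, let $n\ge N+PN$, and let $p$ be the integer part of $(n-N)/(PN)$. With $n_i$ as in \eqref{eq:tce}, we set $m_i=n_{iN}$ for $1\le i\le p$. Consecutive terms of $m_1,\dots,m_p,n$ differ by at least $N$. Thus \eqref{eq:nest} holds at $x$, and $W_n(x,\rho)\subset W_{m_p}(x,\rho)$. We conclude that $\diam W_n(x,\rho)\le2^{3-p}$.
\end{proof}

\section{Growth of the Green potential}\label{sec:green}

We define a continuous function on $\PP^k$, together with its averages along orbits:
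$$\varphi([Z]):=\log\|Z\|-G(Z),\qquad \varphi_N:=\frac1N\sum_{j=0}^{N-1}\varphi\circ f^j.$$
Our main estimate concerns a pullback of bounded degree which is large at a definite proportion of times. It says that $\varphi_N$ exceeds its value at the base point by a definite amount somewhere on the pullback. It is essential that this amount does not depend on $N$.

\begin{proposition}\label{prop:gain}
Given $D$, $r$, $\delta>0$ and $\kappa>0$, there are $\eta>0$ and $n_0$ with the following property. Suppose that $N\ge1$, $n\ge N+n_0$, $\deg W_n(z,r)\le D$, and
\begin{equation}\label{eq:large}
\#\big\{0\le j<N:\ \diam f^j(W_n(z,r/4))\ge\delta\big\}\ge\kappa N.
\end{equation}
Then there is $y\in W_n(z,r/2)$ with $\varphi_N(y)\ge\varphi_N(z)+\eta$.
\end{proposition}

\begin{proof}
For $w,y\in\PP^k$ we set
$$\theta_w(y):=-\tfrac12\log\big(1-\tfrac12\sin^2\dist(y,w)\big)\ \ge\ \tfrac14\sin^2\dist(y,w).$$
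If $w=[Z]$ with $\|Z\|=1$, then
\begin{equation}\label{eq:norm}
(\varphi-\theta_w)([Y])=\tfrac12\log\frac{\|Y\|^2+|\langle Y,Z\rangle|^2}{2}-G(Y),
\end{equation}
and the first term on the right is plurisubharmonic in $Y$. We measure the distance between the orbits of $y$ and $z$ by
$$\Theta(y):=\frac1N\sum_{j=0}^{N-1}\theta_{f^j(z)}(f^j(y)).$$

{\bf Part 1} (a lower bound for $\Theta$). Apply Lemma \ref{lem:small}$(ii)$ with $\epsilon=\delta/6$. In each of the resulting sets which meets $W_n(z,r/4)$, choose a point $y_l\in W_n(z,r/4)$. If $j$ is one of the times counted in \eqref{eq:large}, then some point of $f^j(W_n(z,r/4))$ is at distance greater than $\delta/3$ from $f^j(z)$. So $\dist(f^j(y_l),f^j(z))\ge\delta/6$ for some $l$. Summing over $j$ and $l$, we find
\begin{equation}\label{eq:lower}
\sup_{W_n(z,r/4)}\Theta\ \ge\ \frac{\kappa}{4L}\,\sin^2(\delta/6).
\end{equation}

{\bf Part 2} (passage to the limit). Suppose that the proposition fails. Then there is a sequence of data $(z,n,N,\eta)$ with $\eta\to0$ and $n-N\to\infty$ which satisfy the degree bound and \eqref{eq:large}, and for which $\varphi_N<\varphi_N(z)+\eta$ on $W:=W_n(z,r/2)$. We omit the index of the sequence. We may assume that $m=\deg W$ is constant. On $W$ we define
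$$u:=\eta+\varphi_N(z)-\varphi_N+\Theta.$$
These functions are uniformly bounded, and
\begin{equation}\label{eq:u}
u\ge\Theta\ge0,\qquad u(z)=\eta.
\end{equation}
We parametrize $B(f^n(z),r/2)$ by $\BB$ as in \eqref{eq:section}. For $\zeta\in\BB$ we list the values of $u$ on the fiber $S_W(\zeta)$, with multiplicity, as
$$u_1(\zeta)\le u_2(\zeta)\le\cdots\le u_m(\zeta).$$

The functions $u_p$ are equicontinuous along our sequence. To see this, let $O\subset B(f^n(z),r/2)$ be a small ball. Each component of $W\cap f^{-n}(O)$ contains the same number of points from every fiber over $O$. By Lemma \ref{lem:small}$(i)$, and by the uniform continuity of $\varphi$ and of $(w,y)\mapsto\theta_w(y)$, the oscillation of $u$ on such a component is uniformly small. Thus the oscillation of $u_p$ over $O$ is uniformly small as well. Passing to a subsequence, we may assume that $u_p\to v_p$ locally uniformly on $\BB$ for $1\le p\le m$. By \eqref{eq:u}, we have $0\le v_1\le\cdots\le v_m$ and $v_1(0)=0$.

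We claim that $-(v_1+\cdots+v_p)$ is plurisubharmonic for each $p$. Let $y(\zeta)$ be a local branch of $S_W$ off $E_W$. Then $f^j(y(\zeta))$ is a local inverse branch of $f^{n-j}$, so \eqref{eq:branch} and \eqref{eq:norm} show that
$$(\varphi-\theta_{f^j(z)})\big(f^j(y(\zeta))\big)+d^{\,j-n}G(s(\zeta))$$
is plurisubharmonic. Averaging over $j$, we see that $-u(y(\zeta))+\gamma\,G(s(\zeta))$ is plurisubharmonic, where
$$\gamma:=\frac1N\sum_{j=0}^{N-1}d^{\,j-n}\le d^{N-n}.$$
Off $E_W$, the function $-(u_1+\cdots+u_p)+p\gamma\,G\circ s$ is locally the maximum, over all choices of $p$ distinct branches, of a sum of such functions. Hence it is plurisubharmonic off $E_W$, and since it is continuous, it is plurisubharmonic on $\BB$. The claim follows because $\gamma\to0$ and $G\circ s$ is uniformly bounded.

{\bf Part 3} (the maximum principle). Let $p$ be the largest index for which $v_p$ has a zero in $\BB$. At such a zero, the nonpositive function $-(v_1+\cdots+v_p)$ vanishes. By the maximum principle, $v_1=\cdots=v_p=0$ on $\BB$. If $p<m$, then $v_{p+1}$ is bounded below by some $c>0$ on the compact subset of $\BB$ which corresponds to the closure of $B(f^n(z),r/4)$. Far along our sequence, therefore, each value of $u$ on $W_n(z,r/4)$ is either uniformly close to $0$ or larger than $c/2$. If $p=m$, only the first case occurs. Since $W_n(z,r/4)$ is connected and $u(z)\to0$, we conclude that $\sup_{W_n(z,r/4)}u\to0$. But $u\ge\Theta$, so this contradicts \eqref{eq:lower}.
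\end{proof}

\section{Shrinking on full sets}\label{sec:full}

In this section we prove Theorem \ref{thm:1}. Let $X$ be full, compact and forward invariant, and let $r$, $D$, $P$ be as in \eqref{eq:tce}. We will show that the set
$$\mathcal N:=\big\{z\in X:\ \inf_n\diam W_n(z,r/4)>0\big\}$$
is empty.

\begin{lemma}\label{lem:move}
There is $\eta>0$ with the following property. For each $z\in\mathcal N$ there are an equicontinuous continuum $Q\ni z$ and a point $y\in Q$ such that
\begin{equation}\label{eq:move}
\limsup_{N\to\infty}\big(\varphi_N(y)-\varphi_N(z)\big)\ge\eta.
\end{equation}
\end{lemma}

\begin{proof}
Set $\rho=r/4$, and let $t=t(D,\rho)$ be as in Proposition \ref{prop:nested}. Let $\delta$ be given by Lemma \ref{lem:small} for $D$, $r$ and $\epsilon=t\rho/2$. Let $\eta$ be given by Proposition \ref{prop:gain} for $D$, $r$, $\delta$ and $\kappa=1/(2P)$. None of these constants depends on $z$.

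Let $z\in\mathcal N$, and let $n_i$ be its sequence from \eqref{eq:tce}. There is an index $a$ such that
\begin{equation}\label{eq:stuck}
\diam f^{n_a}(W_{n_l}(z,\rho))\ge t\rho\qquad\text{for all }l>a.
\end{equation}
Otherwise we could choose an infinite subsequence of $(n_i)$ satisfying \eqref{eq:nest}, and Proposition \ref{prop:nested} would give $z\notin\mathcal N$. It follows that
\begin{equation}\label{eq:persist}
\diam f^{n_i}(W_{n_l}(z,\rho))>\delta\qquad\text{for all }a\le i<l.
\end{equation}
Indeed, if \eqref{eq:persist} failed, then $W_{n_l}(z,\rho)$ would be a connected subset of $W_{n_i}(z,r)$, and Lemma \ref{lem:small}$(i)$ would contradict \eqref{eq:stuck}.

Let $Q$ be the Hausdorff limit of a subsequence of $\overline{W_{n_l}(z,r/2)}$. It contains $z$, and it is an equicontinuous continuum by Lemma \ref{lem:cont}$(i)$. Since $n_i\le Pi$, for every large $N$ there are at least $\kappa N$ indices $i\ge a$ with $n_i<N$. Fix such an $N$. By \eqref{eq:persist}, Proposition \ref{prop:gain} applies with $n=n_l$ for all large $l$. Letting $l\to\infty$ along our subsequence, we obtain $y_N\in Q$ with
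$$\varphi_N(y_N)\ge\varphi_N(z)+\eta.$$
The functions $\varphi_N$ are equicontinuous on $Q$, so any limit point $y$ of $(y_N)$ satisfies \eqref{eq:move}.
\end{proof}

The point $y$ need not belong to $X$, so we cannot simply apply the lemma again at $y$. We first replace $Q$ by a limit of its forward images, and this is where fullness is used. Recall that a point is {\it generic} for an invariant probability measure if the averages of the Dirac masses along its forward orbit converge to that measure.

\begin{proposition}\label{prop:empty}
The set $\mathcal N$ is empty.
\end{proposition}

\begin{proof}
Let $\mathcal M$ be the set of ergodic probability measures which have a generic point in $\mathcal N$. Suppose that $z\in\mathcal N$, and let $Q$ and $y$ be as in Lemma \ref{lem:move}. We will construct a measure $\nu'\in\mathcal M$. If $z$ is generic for an ergodic measure $\nu$, we will also have
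\begin{equation}\label{eq:raise}
\int\varphi\,d\nu'\ge\int\varphi\,d\nu+\eta.
\end{equation}
This will show that $\mathcal M$ is nonempty and that $\int\varphi\,d\nu$ is unbounded on $\mathcal M$, which is impossible since $\varphi$ is bounded.

The sequence $f^j|_Q$ is relatively compact in the space of continuous maps $Q\to\PP^k$. Its set of limit points $\mathcal G$ is compact and is mapped into itself by $T:g\mapsto f\circ g$. The evaluations $e_y(g)=g(y)$ and $e_z(g)=g(z)$ are continuous and semiconjugate $T$ to $f$. Take a weak limit of the measures $\frac1N\sum_{j<N}\delta_{f^j|_Q}$ along a sequence which realizes the upper limit in \eqref{eq:move}. This is a $T$-invariant probability measure $\mathbf m$ on $\mathcal G$, and
\begin{equation}\label{eq:mean}
\int\big(\varphi\circ e_y-\varphi\circ e_z\big)\,d\mathbf m\ge\eta.
\end{equation}
The same inequality holds for a set of ergodic components of $\mathbf m$ of positive measure. If $z$ is generic for an ergodic measure $\nu$, then $(e_z)_*\mathbf m=\nu$, and since $\nu$ is extremal, almost every ergodic component also projects to $\nu$. So we may replace $\mathbf m$ by an ergodic measure which satisfies \eqref{eq:mean}, and which in this case also satisfies $(e_z)_*\mathbf m=\nu$.

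The measure $\nu':=(e_y)_*\mathbf m$ is ergodic, and \eqref{eq:mean} gives \eqref{eq:raise}. It remains to check that $\nu'\in\mathcal M$. Let $g\in\mathcal G$ be generic for $\mathbf m$. Then $g(y)$ is generic for $\nu'$, and $g(z)$ is generic for $(e_z)_*\mathbf m$. These two measures are different by \eqref{eq:mean}, so $g(y)\ne g(z)$. By Lemma \ref{lem:cont}$(ii)$, $g(Q)$ is a nontrivial equicontinuous continuum. Each of its points is an $\omega$-limit point of a point of $Q$, so $g(Q)\subset\Omega$. Further, $g(z)\in X$ because $X$ is compact and forward invariant. Since $X$ is full, we have $g(Q)\subset X$. Now Lemma \ref{lem:cont}$(iii)$ gives $g(y)\in\mathcal N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Set $\epsilon=r/8$. If a continuum $A$ contains a point $x\in X$, and if $\diam f^j(A)\le\epsilon$ for all $j\ge0$, then $A\subset W_n(x,r/4)$ for all $n$. By Proposition \ref{prop:empty}, $A$ is a point. Taking Hausdorff limits, we deduce that for each $\delta>0$ there is $N(\delta)$ such that every continuum $A$ which meets $X$ satisfies
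\begin{equation}\label{eq:cw}
\diam A\ge\delta\quad\Longrightarrow\quad\max_{0\le j\le N(\delta)}\diam f^j(A)>\epsilon .
\end{equation}

Choose $\rho\le r$ such that $\diam W_n(x,\rho)\le\epsilon$ for all $x\in X$ and $n\le N(\epsilon)$. We claim that this bound holds for all $n$. If not, let $n>N(\epsilon)$ be the first time at which it fails for some $x\in X$. Then $W_n(x,\rho)$ contains a path $A$ which starts at $x$ and has diameter exactly $\epsilon$. For $1\le j\le N(\epsilon)$ we have $f^j(A)\subset W_{n-j}(f^j(x),\rho)$, so $\diam f^j(A)\le\epsilon$ by the choice of $n$. This contradicts \eqref{eq:cw} and proves the claim.

Applying \eqref{eq:cw} to the closure of $W_n(x,\rho)$, we now find that $\diam W_n(x,\rho)<\delta$ for all $x\in X$ and $n\ge N(\delta)$. Thus \eqref{eq:shrink} holds, and the theorem follows from Corollary \ref{cor:exp}.
\end{proof}

\section{Characterization of exponential shrinking}\label{sec:char}

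In this section we prove Theorem \ref{thm:2}. If $J$ is open in $\Omega$, then it is a union of components of $\Omega$, so $\widehat J=J$. Thus $(ii)$ implies $(iii)$. By Theorem \ref{thm:1}, $(iii)$ implies $(i)$. For the rest of the section we assume that \eqref{eq:es} holds on $J$, and we prove $(ii)$.

\begin{lemma}
If $x\in\Omega$ and $\dist(x,J)<\rho$, then $x\in J$.
\end{lemma}

\begin{proof}
Choose $x'\in J$ with $x\in B(x',\rho)$. Since $x$ is non-wandering, there are $y_i\to x$ and $n_i\to\infty$ with $f^{n_i}(y_i)\to x$. For large $i$, the point $y_i$ lies in a pullback of $B(x',\rho)$ of length $n_i$. This pullback contains a preimage of $x'$, which belongs to $J$. Hence $\dist(y_i,J)\le C\lambda^{n_i}\to0$.
\end{proof}

To obtain TCE we follow the method of shadows from \cite{PR,PRS}. In one variable it relies on an estimate of Denker, Przytycki and Urba\'nski \cite{DPU} for the recurrence of an orbit to the finitely many critical points. We replace this estimate with a comparison of volumes.

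Let $\Jac(x)$ be the modulus of the complex Jacobian of $f$ at $x$ with respect to the Fubini--Study metric. This is a Lipschitz function. We define $\ell(x)\in[0,\infty]$ by
$$\lambda^{\ell(x)}=\min\{1,\Jac(x)\}.$$

\begin{lemma}\label{lem:volume}
There is a constant $C_1$ such that for all $x\in J$ and $n\ge1$
$$\sum_{j=0}^{n-1}\min\{\ell(f^j(x)),\,n-j\}\le C_1n.$$
\end{lemma}

\begin{proof}
Let $a_j$ denote the $j$-th term of the sum, and set $V_j=W_{n-j}(f^j(x),\rho)$. Since $\diam V_j\le C\lambda^{n-j}$, there is a constant $C_0$ such that $\Jac\le C_0\lambda^{a_j}$ on $V_j$. Since $f(V_j)=V_{j+1}$, we have $\vol V_{j+1}\le C_0^2\lambda^{2a_j}\vol V_j$. Thus
$$\vol B(f^n(x),\rho)\le C_0^{2n}\,\lambda^{2(a_0+\cdots+a_{n-1})}\vol\PP^k.$$
The left hand side is a positive constant, and we take logarithms.
\end{proof}

\begin{lemma}\label{lem:inj}
There is $b\ge1$ such that $f$ is injective on $W_n(x,\rho)$ whenever $x\in J$ and $n\ge\ell(x)+b$.
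\end{lemma}

\begin{proof}
In the affine charts centered at $x$ and $f(x)$, the first and second derivatives of $f$ are uniformly bounded on a ball of fixed size. In particular, the smallest singular value of $Df(x)$ is at least a constant times $\Jac(x)$. It follows that $f$ is injective on $B(x,c\Jac(x))$ for some $c>0$ independent of $x$. Choose $b\ge1$ with $C\lambda^b<c$. If $n\ge\ell(x)+b$, then $\diam W_n(x,\rho)<c\lambda^{\ell(x)}\le c\Jac(x)$.
\end{proof}

\begin{proposition}
The map $f$ satisfies TCE on $J$, with radius $\rho$ and with $P=2$.
\end{proposition}

\begin{proof}
Fix $x\in J$, and for $m\ge1$ set
$$q(m):=\#\{0\le j<m:\ m-j<\ell(f^j(x))+b\}.$$
By Lemma \ref{lem:inj}, $f$ is injective on $W_{m-j}(f^j(x),\rho)$ for all but at most $q(m)$ values of $j<m$. Since $f$ has topological degree $d^k$, we have $\deg W_m(x,\rho)\le d^{kq(m)}$. Exchanging the order of summation and using Lemma \ref{lem:volume}, we find
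$$\sum_{m=1}^nq(m)\le\sum_{j=0}^{n-1}\min\{\ell(f^j(x))+b,\ n-j\}\le(C_1+b)\,n .$$
So for each $i$, at least $i$ of the integers $1\le m\le2i$ satisfy $q(m)\le2(C_1+b)$. This is \eqref{eq:tce} with $P=2$ and $D=d^{2k(C_1+b)}$.
\end{proof}

This completes the proof of Theorem \ref{thm:2}.

\section{Consequences of Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:cons}

We start with topological invariance. Here we indicate in the notation which map is meant.

\begin{theorem}
Let $f$ and $g$ be endomorphisms of $\PP^k$ of degree at least $2$. Let $h$ be a homeomorphism from a neighborhood of $J_f$ onto a neighborhood of $J_g$, such that $h(J_f)=J_g$ and $h\circ f=g\circ h$ near $J_f$. If $f$ has exponential shrinking on $J_f$, then $g$ has exponential shrinking on $J_g$, and $h:J_f\to J_g$ is bi-H\"older.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:2}, $f$ satisfies TCE on $J_f$. Decreasing $\rho$, we may assume that the closures of all the sets $W^f_n(x,\rho)$, $x\in J_f$, lie in a compact neighborhood of $J_f$ on which the conjugacy holds. Choose $\rho'$ such that $B(h(x),\rho')\subset h(B(x,\rho))$ for all $x\in J_f$. The map $g^n$ takes the boundary of $h(W^f_n(x,\rho))$ into $h(\partial B(f^n(x),\rho))$, which is disjoint from $B(g^n(h(x)),\rho')$. Hence
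$$W^g_n(h(x),\rho')\subset h\big(W^f_n(x,\rho)\big).$$
The degree of a pullback is the largest number of distinct points in a fiber. So $g$ satisfies TCE and \eqref{eq:shrink} on $J_g$ with radius $\rho'$, and Corollary \ref{cor:exp} gives exponential shrinking.

Let $\Lambda>1$ be a Lipschitz constant for $f$, and choose $\rho''\le\rho$ such that $h(B(x,\rho''))\subset B(h(x),\rho')$ for all $x\in J_f$. Then $h$ maps $B(x,\rho''\Lambda^{-n})$ into $W^g_n(h(x),\rho')$, whose diameter is exponentially small. So $h$ is H\"older on $J_f$. The same argument applies to $h^{-1}$.
\end{proof}

A compact set $K$ with $f(K)\subset K$ is {\it expanding} if $Df^n(x)$ is invertible for $x\in K$, and the norm of its inverse tends to zero exponentially, uniformly on $K$.

\begin{theorem}\label{thm:lyap}
Suppose that $f$ satisfies TCE on $\widehat J$, and let $\lambda$ be the resulting constant in \eqref{eq:es}.
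\begin{itemize}
\item[$(i)$] Every Lyapunov exponent of every ergodic probability measure on $J$ is at least $\log(1/\lambda)$. In particular, at a point of period $n$ in $J$ all eigenvalues of $Df^n$ have modulus at least $\lambda^{-n}$.
\item[$(ii)$] A compact forward invariant set $K\subset J$ is expanding if and only if it contains no critical point.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\nu$ be an ergodic probability measure on $J$. For positive integers $M<n$, integration of Lemma \ref{lem:volume} gives $(n-M)\int\min\{\ell,M\}\,d\nu\le C_1n$. Letting $n\to\infty$ and then $M\to\infty$, we see that $\ell$ is integrable. Thus almost every backward orbit $(x_{-n})_{n\ge0}$, with respect to the natural extension of $\nu$, contains no critical point and satisfies $\ell(x_{-n})=o(n)$.

For such an orbit, Lemma \ref{lem:inj} gives $N$ such that $f$ is injective on $W_n(x_{-n},\rho)$ for all $n>N$. Choose $\rho'\le\rho$ such that $f^N$ is injective on $W_N(x_{-N},\rho')$. Then every $W_n(x_{-n},\rho')$ is the image of an inverse branch of $f^n$ defined on $B(x_0,\rho')$. By \eqref{eq:es} and the Cauchy estimates,
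$$\|(Df^n(x_{-n}))^{-1}\|=O(\lambda^n).$$
This proves $(i)$. If $K$ contains no critical point, then $\ell$ is bounded on $K$. In this case $N$ and $\rho'$ may be chosen uniformly for all orbit segments in $K$, and the same estimate shows that $K$ is expanding. The converse is clear.
\end{proof}

Next we consider the unbranched case. We let $\mathcal P$ denote the closure of the union of the images of the critical set under $f^n$, $n\ge1$.

\begin{corollary}
Let $K\subset\Omega$ be compact and forward invariant. If every component of $\Omega$ which meets $K$ is disjoint from $\mathcal P$, then $K$ is expanding.
\end{corollary}

\begin{proof}
The union $X$ of these components is full, compact and forward invariant. If $r<\dist(X,\mathcal P)$, then every pullback of a ball $B(x,r)$ with $x\in X$ is an unbranched covering of that ball, and so has degree one. We apply Theorem \ref{thm:1} and the Cauchy estimates.
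\end{proof}

Finally, suppose that $f$ is semi-hyperbolic on $\widehat J$. Bedford, Guerini and Smillie \cite{BGS}, following \cite{BS}, stratify the set $J^*$ of a quasi-hyperbolic H\'enon map by orders of folding, and they use the fact that a maximal stratum is hyperbolic. The same device applies here. For $x\in J$ we set
$$\tau(x):=\lim_{r\to0}\ \max\{\deg W:\ W\text{ is a pullback of }B(x,r)\}.$$
This is a bounded function with positive integer values.

\begin{corollary}
Suppose that $f$ is semi-hyperbolic on $\widehat J$. If $c\in J$ is a critical point, then $\tau\ge2\tau(c)$ on the $\omega$-limit set of $c$. In particular, $c$ is not recurrent. The subset of $J$ where $\tau$ is maximal is compact, forward invariant and expanding.
\end{corollary}

\begin{proof}
If $B'\subset B$ are balls, then each pullback of $B'$ lies in a pullback of $B$ whose degree is at least as large. Hence $\tau$ is upper semicontinuous. Let $\deg_xf$ denote the local degree of $f$ at $x\in J$. For every $r$, the set $V=W_1(x,r)$ has degree at least $\deg_xf$. Since $V$ contains a ball about $x$, some component of some $f^{-n}(V)$ covers $V$ with degree at least $\tau(x)$. Therefore
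$$\tau(f(x))\ge(\deg_xf)\,\tau(x).$$
Together with semicontinuity, this gives the statement about $c$. It also shows that the set where $\tau$ is maximal is compact and forward invariant, and that it contains no critical point. By Theorem \ref{thm:lyap}$(ii)$, this set is expanding.
\end{proof}

\end{document}
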